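\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\OO}{{\mathcal O}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\comp}{{\mathbb C}}
\newcommand{\sph}{\widehat{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cst}{C${}^*$}

\begin{document}
\title[Reconstruction of branched dynamical systems]
{Reconstruction of branched dynamical systems from gauge actions and
cores of the associated $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

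\begin{abstract}
We show that the gauge action on the Kajiwara--Watatani algebra of a
branched covering can be a complete invariant for topological conjugacy,
with no abelian subalgebra given as part of the data. The key step is a
limit formula for the finite dimensional characters of the core, which
records orbits leading from a branched point to a branched point. For a
product of three or more self-similar maps on connected sets with finite
nonempty branch sets, the gauge action determines every factor up to
conjugacy. The same holds for rational functions with a critical point in
the Julia set. For every $k\ge4$ we give holomorphic endomorphisms of
$\PP^k$ which are determined by their gauge actions among \emph{all}
endomorphisms of projective spaces, up to a linear or antilinear change of
coordinates. We also show that the dimension group of a self-similar map
does not determine its gauge action.
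\end{abstract}

\maketitle

\section{Introduction}

Krieger's dimension group \cite{Kr} classifies topological Markov shifts
up to shift equivalence. It is the ${\rm K}_0$-group of the core, that is,
of the fixed point algebra of the gauge action on the Cuntz--Krieger
algebra. For mixing shifts, Bratteli and Kishimoto \cite{BK} showed that
the stabilized gauge action contains no further information. Theorems
which recover the underlying space or its orbits from a \cst-algebra
usually take a distinguished abelian subalgebra as part of the data, see
for example \cite{CRST}.

Kajiwara and Watatani associated Cuntz--Pimsner algebras with rational
functions \cite{KW0} and with self-similar maps \cite{KW1}. For Julia
sets, and for self-similar sets with the open set condition, these algebras
are simple, purely infinite and classified by their K-groups. Hume
\cite{Hu} found that the Julia sets of all quadratic polynomials give only
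four of them. The gauge action sees more, because of the branched points.
Its KMS states count the branched points \cite{IKW}, and so do the traces
and the ideals of the core \cite{KW3}, \cite{KW5}. In \cite{KW}, Kajiwara
and Watatani described the finite cores by matrix representations and
introduced the dimension group of a self-similar map, as an analogue of
Krieger's complete invariant. These results lead to the question whether
the gauge action of a branched system can determine the dynamics, beyond
counting its singularities.

In this paper we show that it can. Our first result concerns products
$h_1\times\cdots\times h_k$ with $k\ge3$, where each $h_i$ is an exact
branched covering of a connected compact metric space with a finite
nonempty branch set. The tent map and the Sierpinski gasket map of
\cite{KW} are such coverings. Two such products have conjugate gauge
actions if and only if their factors are topologically conjugate up to
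order (Theorem \ref{thm:product}). Thus the gauge action of
$h\times h\times h$ is a complete conjugacy invariant of $h$. Under
Assumption B of \cite{KW} we also determine exactly when the cores are
isomorphic as abstract \cst-algebras. There is a version for rational
functions on the whole sphere (Theorem \ref{thm:sphere}).

In our second result nothing is assumed about the shape of the second
system. Let $f$ be the endomorphism of $\PP^k$, $k\ge4$, obtained as the
$k$-th symmetric product of a rational function $R$ whose Julia set is the
sphere and whose critical points are in general position. If $g$ is any
holomorphic endomorphism of a projective space whose gauge action is
conjugate to that of $f$, then $g$ is topologically conjugate to $f$
(Theorem \ref{thm:super}). For suitable $R$ the conjugacy can be taken
linear or antilinear (Corollary \ref{cor:linear}). In that case a circle
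action on a \cst-algebra determines the polynomials defining $f$, up to a
change of coordinates and complex conjugation.

Both results rest on Theorem \ref{thm:return}, which holds for every
branched covering. When the branch set is infinite, the finite dimensional
irreducible representations of the core come in continuous families. A
family splits where two preimages collide, and the summands tell which
branched point is mapped to which. The splitting is the counterpart, for
the whole core, of the decomposition of the fibers of the finite cores in
\cite[Section 4]{KW}. For finite branch sets these representations
correspond to the discrete traces and the primitive ideals found in
\cite{KW3} and \cite{KW5}. The study of a spectrum through limits of
characters goes back to Fell \cite{Fe}. In a different setting, Bruce and
Takeishi \cite{BT} used primitive ideals to recover number fields from
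\cst-algebras.

The paper is arranged as follows. Section 2 fixes the class of maps and
their \cst-correspondences. In Section 3 we prove the limit formula and
read off the returns of branched points. Section 4 treats products, and
Section 5 treats endomorphisms of projective spaces. In Section 6 we give
two self-similar maps of the cube with the same dimension group and
non-conjugate gauge actions.

\section{Branched coverings and their \cst-correspondences}

\begin{defn}
Let $K$ be a compact metric space. A continuous map $h:K\to K$, together
with a function $e:K\to\{1,2,\dots\}$, is a \emph{branched covering} of
degree $N\ge2$ if
\begin{enumerate}
\item the measures $\mu_y=\sum_{x\in h^{-1}(y)}e(x)\delta_x$ have total
mass $N$ and depend weak${}^*$ continuously on $y\in K$;
\item the image $h(B)$ of the \emph{branch set} $B=\{x\mid e(x)\ge2\}$ is
nowhere dense.
\end{enumerate}
It is \emph{exact} if every nonempty open set $U$ satisfies $h^p(U)=K$ for
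all large $p$.
\end{defn}

Let $U$ be a neighborhood of $x$ whose closure contains no other preimage
of $h(x)$. By (1),
\begin{equation}\label{eq:local}
 \sum_{x'\in U\cap h^{-1}(y)}e(x')=e(x)
 \qquad\text{for all $y$ close to $h(x)$.}
\end{equation}
Hence $h$ is open, and $B$ is closed and nowhere dense. By (2), $e(x)$ is
the largest cardinality of $U\cap h^{-1}(y)$ for $y$ close to $h(x)$, so
$e$ is determined by $h$. We call two distinct points \emph{siblings} if
they have the same image under $h$. If $x\notin B$, a small neighborhood
of $x$ contains no pair of siblings. If $x\in B$ is the limit of points
$x_\nu\notin B$, then by \eqref{eq:local} the $x_\nu$ have, for large
$\nu$, siblings which also converge to $x$.

\begin{exam}[self-similar maps]\label{ex:ss}
Let $\gamma=(\gamma_0,\dots,\gamma_{N-1})$ be proper contractions of $K$
with $K=\bigcup_j\gamma_j(K)$, where $K$ is connected and is not a point.
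Suppose that there is a continuous map $h$ with $h\circ\gamma_j={\rm id}$
for all $j$, and that $\gamma$ has finitely many branched points. These
are the first two conditions of Assumption B in \cite{KW}. Then $h$ is an
exact branched covering with $\mu_y=\sum_j\delta_{\gamma_j(y)}$. The third
condition of Assumption B is
\begin{equation}\label{eq:B}
 h^p(B)\cap B=\emptyset\qquad\text{for all }p\ge1.
\end{equation}
We assume \eqref{eq:B} only where we say so.
\end{exam}

\begin{exam}[holomorphic maps]
A holomorphic endomorphism of $\PP^k$ of algebraic degree $d\ge2$ is a
branched covering of degree $d^k$. Here $e$ is the local degree and $B$ is
the critical hypersurface. For $k=1$, the restriction to the Julia set is
an exact branched covering \cite{Mi}.
\end{exam}

\begin{exam}[products]
A product $h_1\times\cdots\times h_k$ of branched coverings is a branched
covering with $e(x)=\prod_ie_i(x_i)$. If the factors come from
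self-similar maps, so does the product.
\end{exam}

Put $A=C(K)$. Let $X=C(K)$ be the $A$-$A$ correspondence given by
\[
 (a\cdot\xi\cdot b)(x)=a(x)\xi(x)b(h(x)),\qquad
 (\xi|\eta)_A(y)=\int\overline{\xi}\eta\,d\mu_y .
\]
For rational functions and self-similar maps this is the correspondence of
\cite{KW0} and \cite{KW1}, after identifying $K$ with the graph of $h$.
The map
$\xi_1\otimes\cdots\otimes\xi_r\mapsto\prod_j\xi_j\circ h^{j-1}$
identifies $X^{\otimes r}$ with $C(K)$, with the module structure defined
by $h^r$ and the weight $\prod_{j<r}e\circ h^j$. The fiber of
$X^{\otimes r}$ at $y$ is the space of functions on $h^{-r}(y)$. Put
$\K_r=\K(X^{\otimes r})$, with $\K_0=A$. For $T\in\K_r$ let $T(y)$ be the
operator induced on the fiber at $y$. The function
\[
 t_T(y)=\Tr T(y)
\]
is continuous on $K$. Indeed $|t_T|\le N^r\|T\|$, and
$t_T=(\eta|\xi)_A$ when $T$ is the rank one operator
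$\zeta\mapsto\xi(\eta|\zeta)_A$.

\begin{lemma}
The ideal $I_X$ of elements of $A$ acting compactly on $X$ is
$C_0(K\setminus B)$.
\end{lemma}

\begin{proof}
If $a\ge0$ is supported in an open subset of $K\setminus B$ on which $h$
is injective, then $a\cdot\zeta=\sqrt a\,(\sqrt a|\zeta)_A$. A partition
of unity gives $C_0(K\setminus B)\subset I_X$. Conversely, let $a\ge0$ act
compactly. Then $y\mapsto\sum_{x\in h^{-1}(y)}a(x)$ is continuous. It
agrees with $\int a\,d\mu_y$ outside $h(B)$, hence everywhere. So $a$
vanishes on $B$.
\end{proof}

Let $\OO_h$ be the Cuntz--Pimsner algebra of $X$, let $\alpha$ be its
gauge action, and let $\F_h$ be the fixed point algebra, called the
\emph{core}. We use the following standard facts, see \cite{Pi} and
\cite[Section 5]{Ka}. The algebras $\K_r$ embed in $\F_h$, and the finite
cores $\F^{(n)}=\K_0+\cdots+\K_n$ have dense union. The algebra $\F^{(n)}$
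acts faithfully on $X^{\otimes n}$, with $T\in\K_r$ acting as
$T\otimes I$. It contains $\K_n$ as an ideal, and
\begin{equation}\label{eq:intersection}
 \F^{(n)}\cap\K_{n+1}=\K(X^{\otimes n}I_X).
\end{equation}
Objects attached to a second branched covering $h'$ carry a prime. The
gauge actions of $h$ and $h'$ are \emph{conjugate} if some isomorphism
$\OO_h\to\OO_{h'}$ intertwines $\alpha$ and $\alpha'$. It is not required
to map $A$ to $A'$.

\begin{defn}
We say that $h$ and $h'$ are \emph{sequentially conjugate} if there are
homeomorphisms $\psi_q:K\to K'$ with $\psi_{q+1}\circ h=h'\circ\psi_q$ for
all $q\ge0$. They are \emph{(topologically) conjugate} if all $\psi_q$ can
be taken equal.
\end{defn}

\begin{lemma}\label{lem:easy}
Conjugate branched coverings have conjugate gauge actions. Sequentially
conjugate branched coverings have isomorphic cores.
\end{lemma}

\begin{proof}
We have $e'\circ\psi_q=e$ by the description of $e$ after
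\eqref{eq:local}. So a conjugacy gives an isomorphism of correspondences,
which proves the first claim. In general, put $V\xi=\xi\circ\psi_0^{-1}$.
For each $n$, $V$ is an isomorphism of Hilbert modules from
$X^{\otimes n}$ onto $X'^{\otimes n}$ over the isomorphism
$a\mapsto a\circ\psi_n^{-1}$ of coefficients. When all tensor powers are
identified with $C(K)$, the operators $T$ and $T\otimes I$ are the same
linear map. Hence $T\mapsto VTV^{-1}$ gives compatible isomorphisms of the
finite cores.
\end{proof}

\section{Finite dimensional representations of cores}

Let $b\in B$. Since evaluation at $b$ annihilates $I_X$, the Fock
representation on $\bigoplus_{q\ge0}X^{\otimes q}\otimes_{{\rm ev}_b}\comp$
is a representation of $\OO_h$. The core preserves each summand. We denote
its representation on the $q$-th summand by $\pi_{b,q}$, and we call
$\tau_{b,q}=\Tr\circ\,\pi_{b,q}$ its character. The dimension of
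$\pi_{b,q}$ is the number of points of $h^{-q}(b)$. For $T\in\K_r$ with
$r\le q$, the matrix $\pi_{b,q}(T)$ is block diagonal, with one block
$T(y)$ for each $y\in h^{-(q-r)}(b)$. For $r>q$ it is zero. Thus
\begin{equation}\label{eq:character}
 \tau_{b,q}(T)=
 \begin{cases}
 \sum_{y\in h^{-(q-r)}(b)}t_T(y)&(r\le q),\\
 0&(r>q).
 \end{cases}
\end{equation}

\begin{lemma}\label{lem:irreps}
The representations $\pi_{b,q}$ are irreducible and mutually inequivalent.
If $\min_y\#h^{-n}(y)\to\infty$, then every finite dimensional irreducible
representation of $\F_h$ is equivalent to one of them.
\end{lemma}

\begin{proof}
Since $X^{\otimes q}$ is full, the irreducible representations of $\K_q$
are the evaluations at points of $K$. The index $q$ is the largest one
with $\pi_{b,q}(\K_q)\ne0$, and the restriction to $\K_q$ is evaluation at
$b$. This proves the first claim.

Let $\pi$ be irreducible and finite dimensional. Under the hypothesis
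there is a largest $q$ with $\pi(\K_q)\ne0$. Then $\pi$ is irreducible on
$\F^{(q)}$, so its restriction to the ideal $\K_q$ is evaluation at some
point $b$. Since $\pi(\K_{q+1})=0$, formula \eqref{eq:intersection} gives
$b\in B$. An irreducible representation of an ideal extends uniquely, so
$\pi$ is equivalent to $\pi_{b,q}$.
\end{proof}

In particular the characters $\tau_{b,q}$ are linearly independent.

\begin{defn}
For $p\ge1$, the \emph{return set} $D_p$ consists of the points $x$ for
which there are siblings $x_\nu,x'_\nu$, both converging to $x$, with
$h^p(x_\nu)\in B$ for all $\nu$.
\end{defn}

By the remarks following \eqref{eq:local},
\begin{equation}\label{eq:visible}
 B\cap\overline{h^{-p}(B)\setminus B}\ \subset\ D_p\ \subset\
 B\cap h^{-p}(B).
\end{equation}

Fix $q$, and let $b_\nu\to b$ in $B$. For $0\le p\le q$ and large $\nu$,
the set $h^{-p}(b_\nu)$ is a disjoint union of clusters $Z_\nu(x,p)$,
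indexed by $x\in h^{-p}(b)$, such that $Z_\nu(x,p)$ converges to $x$.
After passing to a subsequence, the cardinalities
$n_p(x)=\#Z_\nu(x,p)$ do not depend on $\nu$. We then call the sequence
\emph{steady}. Since $h$ is continuous and open, it maps $Z_\nu(x,p)$ onto
$Z_\nu(h(x),p-1)$ for large $\nu$. Therefore
\[
 m_p(x):=n_p(x)-n_{p-1}(h(x))\ge0\qquad(1\le p\le q),
\]
and $m_p(x)>0$ exactly when $Z_\nu(x,p)$ contains siblings for large
$\nu$. Consequently $x\in D_p$ if and only if $m_p(x)>0$ for some steady
sequence in $B$ converging to $h^p(x)$.

\begin{prop}\label{prop:limit}
For a steady sequence $b_\nu\to b$ we have, pointwise on $\F_h$,
\[
 \lim_\nu\tau_{b_\nu,q}=\tau_{b,q}+\sum_{p=1}^q\
 \sum_{x\in D_p\cap h^{-p}(b)}m_p(x)\,\tau_{x,q-p}.
\]
\end{prop}

\begin{proof}
The functionals $\tau_{b_\nu,q}$ have norm at most $N^q$, so it is enough
to evaluate at $T\in\K_r$. If $r>q$, both sides vanish. Otherwise put
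$s=q-r$. By \eqref{eq:character} and the continuity of $t_T$, the left
side is $\sum_{y\in h^{-s}(b)}n_s(y)t_T(y)$. On the right side the terms
with $p>s$ vanish, and the coefficient of $t_T(y)$ is the telescoping sum
\[
 1+\sum_{p=1}^sm_p(h^{s-p}(y))=n_s(y).\qedhere
\]
\end{proof}

\begin{defn}
A \emph{labelling} of an isomorphism $\Phi:\F_h\to\F_{h'}$ is a sequence
of bijections $\theta_q:B\to B'$, $q\ge0$, such that
$\tau'_{\theta_q(b),q}\circ\Phi=\tau_{b,q}$ for all $b$ and $q$.
\end{defn}

\begin{lemma}\label{lem:gauge}
If $\Phi:\OO_h\to\OO_{h'}$ conjugates the gauge actions, then its
restriction to the core has a labelling in which $\theta_q=\theta$ does
not depend on $q$.
\end{lemma}

\begin{proof}
Let $\OO^{(q)}$ be the $q$-th spectral subspace. The closed span
$\mathcal I$ of $\OO^{(1)}\OO^{(1)*}$ is the closure of
$\sum_{r\ge1}\K_r$. We have $\F_h=A+\mathcal I$ and
$I_X\subset\mathcal I$. So the one dimensional representations of $\F_h$
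vanishing on $\mathcal I$ are exactly the $\pi_{b,0}$. Since
$\Phi(\mathcal I)=\mathcal I'$, there is a bijection $\theta$ with
$\pi'_{\theta(b),0}\circ\Phi=\pi_{b,0}$.

Let $\omega_b$ be the composition of $\pi_{b,0}$ with the average over the
gauge action. Then $\omega'_{\theta(b)}\circ\Phi=\omega_b$. The Fock
representation at $b$ is the GNS representation of $\omega_b$, and its
$q$-th summand is obtained by applying $\OO^{(q)}$ to the cyclic vector.
The unitary given by the uniqueness of the GNS representation therefore
intertwines $\pi_{b,q}$ and $\pi'_{\theta(b),q}\circ\Phi$.
\end{proof}

\begin{thm}\label{thm:return}
Let $(\theta_q)$ be a labelling of an isomorphism $\F_h\to\F_{h'}$. Then
each $\theta_q$ is a homeomorphism, and for all $p\ge1$ and $q\ge0$,
\[
 \theta_q(D_p)=D'_p,\qquad
 h'^p\circ\theta_q=\theta_{q+p}\circ h^p\quad\text{on }D_p.
\]
In particular, the gauge action determines the space $B$ together with all
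the maps $h^p:D_p\to B$.
\end{thm}

\begin{proof}
Fix $n$, and let $b_\nu\to b$ in $B$. Pass to a subsequence such that
$\theta_n(b_\nu)$ converges to some $b'$ and both sequences are steady.
Apply Proposition \ref{prop:limit} at level $n$ to both, and compare the
coefficients of the linearly independent characters. The terms of level
$n$ give $b'=\theta_n(b)$. Thus $\theta_n$ is continuous, and it is a
homeomorphism because $B$ is compact. The terms of level $n-p$ show that
$\theta_{n-p}$ maps $\{x\in h^{-p}(b)\mid m_p(x)>0\}$ onto the
corresponding subset of $h'^{-p}(\theta_n(b))$. Every point of $D_p$
occurs in such a set. Taking $n=q+p$ gives $\theta_q(D_p)\subset D'_p$ and
the stated identity. The reverse inclusion follows by symmetry.
\end{proof}

\section{Reconstruction of products in terms of singularity}

\subsection{General calculation}
In this section $h=h_1\times\cdots\times h_k$ and
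$h'=h'_1\times\cdots\times h'_{k'}$, where $k\ge3$ and $k'\ge1$. Each
factor is a branched covering of a \emph{connected} space with a
\emph{finite nonempty} branch set. We write $K_i$, $B_i$, $N_i$ for the
space, the branch set and the degree of $h_i$. Each $K_i$ has more than
one point, so it is uncountable and has no isolated points.

For $c\in B_i$, the set $\{x\in K\mid x_i=c\}$ is called a \emph{wall of
direction $i$}. The branch set $B$ is the union of the walls. Walls are
connected, no wall contains another, and two distinct walls are disjoint
if and only if they have the same direction.

\begin{lemma}\label{lem:Dp}
A point $x$ lies in $D_p$ if and only if there are $i\ne j$ with
$x_i\in B_i$ and $h_j^p(x_j)\in B_j$.
\end{lemma}

\begin{proof}
Given such $i$ and $j$, replace $x_i$ by siblings converging to it, and
keep the other coordinates. This shows $x\in D_p$. Conversely, take
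siblings $x_\nu,x'_\nu$ as in the definition of $D_p$. Along a subsequence
they differ in a fixed coordinate $i$, and a fixed coordinate $j$ of
$h^p(x_\nu)$ lies in $B_j$. Then $x_i\in B_i$ and $h_j^p(x_j)\in B_j$. The
$j$-th coordinates of $x_\nu$ and $x'_\nu$ lie in the finite set
$h_j^{-p}(B_j)$, so both equal $x_j$ for large $\nu$. Hence $i\ne j$.
\end{proof}

\begin{lemma}\label{lem:coordinate}
Suppose that $k=k'$ and that $(\theta_q)$ is a labelling in which each
$\theta_q$ maps every wall onto a wall of the same direction. Let $W$ be a
wall of direction $i$, let $j\ne i$, and let $z$ lie in the closure of
$\bigcup_{p\ge1}h_j^{-p}(B_j)$. Then the $j$-th coordinate of $\theta_q$
is constant on $L=\{x\in W\mid x_j=z\}$.
\end{lemma}

\begin{proof}
By continuity we may assume that $h_j^p(z)\in B_j$. Then $L\subset D_p$,
and $h^p(L)$ lies in a wall of direction $j$. So does
$h'^p(\theta_q(L))=\theta_{q+p}(h^p(L))$. Hence the $j$-th coordinate of
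$\theta_q$ takes finitely many values on the connected set $L$.
\end{proof}

\subsection{Self-similar maps and Julia sets}
In this subsection all factors of $h$ and $h'$ are assumed to be exact.

\begin{lemma}\label{lem:walls}
Let $(\theta_q)$ be a labelling. Then $k=k'$, and each $\theta_q$ maps
walls onto walls, inducing a permutation $\sigma_q$ of the directions. If
all factors satisfy \eqref{eq:B}, then $\sigma_q$ does not depend on $q$.
\end{lemma}

\begin{proof}
For a wall $W=\{x_i=c\}$ put
\[
 E_p(W)=\{y\in K\mid y_i=h_i^p(c),\ \ y_j\in B_j\text{ for some }j\ne i\}.
\]
Let $B^\circ$ be the set of points lying in exactly one wall. It is open
and dense in $B$. If $U$ is a nonempty open subset of $W\cap B^\circ$,
then Lemma \ref{lem:Dp} and exactness give $h^p(U\cap D_p)=E_p(W)$ for all
large $p$. The same holds for $h'$.

The points $x\in W\cap B^\circ$ with $\theta_q(x)\in B'^\circ$ are dense
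in $W$. Take such a point, and let $W'$ be the wall containing
$\theta_q(x)$. Theorem \ref{thm:return}, applied in a small neighborhood
of $x$, gives
\begin{equation}\label{eq:E}
 \theta_{q+p}(E_p(W))=E'_p(W')\qquad\text{for all large }p.
\end{equation}
The left side is infinite since $k\ge3$, and this forces $k'\ge3$. The
direction of $W'$ is then the only coordinate which is constant on
$E'_p(W')$. By \eqref{eq:E} it does not depend on $x$. So $\theta_q(W)$
lies in a finite union of disjoint walls, and by connectedness in a single
wall. The same argument applies to $\theta_q^{-1}$, so $\theta_q$ maps
walls bijectively onto walls. It preserves disjointness, and hence induces
a bijection $\sigma_q$ of the directions.

Now assume \eqref{eq:B}. The set $E_p(W)$ is covered by walls of
directions other than $i$. By \eqref{eq:E}, $E'_p(W')$ is covered by walls
of directions other than $\sigma_{q+p}(i)$. For each $j\ne\sigma_q(i)$, it
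contains a point which lies on just one wall, of direction $j$. Therefore
$\sigma_{q+p}(i)=\sigma_q(i)$ for all large $p$, and all $\sigma_q$
coincide.
\end{proof}

\begin{lemma}\label{lem:core}
If all factors satisfy \eqref{eq:B}, then every isomorphism
$\F_h\to\F_{h'}$ has a labelling.
\end{lemma}

\begin{proof}
A point of $K_i$ outside the finite set $\bigcup_{p=1}^qh_i^p(B_i)$ has
$N_i^q$ preimages under $h_i^q$. By \eqref{eq:B} this applies to the
points of $B_i$. An arbitrary point of $K_i$ has either a preimage in
$B_i$ or $N_i$ distinct preimages. By induction it has at least
$N_i^{q-1}$ preimages under $h_i^q$. Thus Lemma \ref{lem:irreps} applies,
and
\begin{equation}\label{eq:dim}
 N^{q-1}<\dim\pi_{b,q}\le N^q\qquad(b\in B,\ q\ge0),
\end{equation}
where $N=\prod_iN_i$. Equality holds on a dense subset of $B$.

By \eqref{eq:dim} and Proposition \ref{prop:limit}, a pointwise limit of
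irreducible characters of a fixed dimension $n$ is a finite sum of
irreducible characters. Call an irreducible character \emph{maximal} if it
occurs in no such sum with $n$ larger than its own dimension. If
$\dim\pi_{b,q}<N^q$, then $\tau_{b,q}$ is not maximal, by the density just
noted. On the other hand, choose $b_1\in B_1$ and choose the other
coordinates of $b$ outside suitable countable sets. Then $b$ lies in no
$D_p$ and $\dim\pi_{b,q}=N^q$, so $\tau_{b,q}$ is maximal by Proposition
\ref{prop:limit}. The dimensions of the maximal characters are therefore
exactly the powers of $N$.

All this also holds for $h'$, so an isomorphism of the cores forces
$N=N'$. By \eqref{eq:dim} it preserves the level $q$ of every finite
dimensional irreducible representation, which is the claim.
\end{proof}

\begin{thm}\label{thm:product}
Let $h=h_1\times\cdots\times h_k$ and $h'=h'_1\times\cdots\times h'_{k'}$
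be products of exact branched coverings of connected compact metric spaces
with finite nonempty branch sets, and let $k\ge3$.
\begin{enumerate}
\item The gauge actions on $\OO_h$ and $\OO_{h'}$ are conjugate if and
only if $k=k'$ and, after renumbering, $h_l$ is conjugate to $h'_l$ for
every $l$.
\item Suppose that all factors satisfy \eqref{eq:B}. Then the cores $\F_h$
and $\F_{h'}$ are isomorphic if and only if $k=k'$ and, after renumbering,
$h_l$ is sequentially conjugate to $h'_l$ for every $l$.
\end{enumerate}
\end{thm}

\begin{proof}
Sufficiency is Lemma \ref{lem:easy}. For necessity take the labelling
given by Lemma \ref{lem:gauge} in case (1), and by Lemma \ref{lem:core} in
case (2). By Lemma \ref{lem:walls} we may renumber the factors so that all
$\theta_q$ preserve directions. By exactness,
$\bigcup_{p\ge1}h_j^{-p}(B_j)$ is dense in $K_j$. So by Lemma
\ref{lem:coordinate}, on a wall $W$ of direction $i$ we have
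\[
 \theta_q(x)_j=\psi_j^{W,q}(x_j)\qquad(j\ne i)
\]
for some continuous maps $\psi_j^{W,q}:K_j\to K'_j$. They are
homeomorphisms, since their product is a homeomorphism from $W$ onto a
wall.

Fix $l$. Since $k\ge3$, we can choose walls $W=\{x_i=c\}$ and
$V=\{x_j=\tilde c\}$ with $i,j,l$ distinct. Let $x\in W$ satisfy
$h_j^p(x_j)=\tilde c$, with $x_l$ arbitrary. Then $x\in D_p$ and
$h^p(x)\in V$. The $l$-th coordinate of the identity in Theorem
\ref{thm:return} reads
\[
 (h'_l)^p\circ\psi_l^{W,q}=\psi_l^{V,q+p}\circ h_l^p .
\]
Using this for $p=2$ and $p=1$, we get
\[
 \psi_l^{V,q+2}\circ h_l^2=(h'_l)^2\circ\psi_l^{W,q}
 =h'_l\circ\psi_l^{V,q+1}\circ h_l .
\]
As $h_l$ is surjective, $(\psi_l^{V,q+1})_{q\ge0}$ is a sequential
conjugacy. In case (1) it does not depend on $q$.
\end{proof}

\begin{cor}
Let each of $h$ and $h'$ be either a self-similar map as in Example
\ref{ex:ss} with at least one branched point, or a rational function
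restricted to a connected Julia set containing a critical point. Then $h$
and $h'$ are topologically conjugate if and only if the gauge actions of
$h\times h\times h$ and $h'\times h'\times h'$ are conjugate.
\end{cor}

\begin{rem}
With two factors the return sets are finite, and with one factor they are
empty. Our argument does not apply to these cases, and we make no claim
about them.
\end{rem}

\subsection{Riemann sphere case}
On the whole sphere a rational function need not be exact. We replace
Lemma \ref{lem:walls} by the following well-known fact.

\begin{lemma}\label{lem:component}
Let $Z$ and $Y$ be complex projective algebraic sets of pure dimension
$n$, with $Z$ irreducible. If $\theta:Z\to Y$ is continuous and injective,
then $\theta(Z)$ is an irreducible component of $Y$.
\end{lemma}

\begin{proof}
In a connected manifold, a closed subset of topological codimension at
least two has dense connected complement \cite{HW}. So
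$U=Z_{\rm reg}\setminus\theta^{-1}(Y_{\rm sing})$ is connected and dense
in $Z$, and $\theta(Z)$ lies in one component $Y_0$. Likewise
$Y_0\setminus(Y_{\rm sing}\cup\theta(Z_{\rm sing}))$ is connected and
dense in $Y_0$. Its subset $\theta(U)$ is closed in it by compactness of
$Z$, and open by invariance of domain. Hence $\theta(Z)=Y_0$.
\end{proof}

\begin{thm}\label{thm:sphere}
Let $h=R_1\times\cdots\times R_k$ and $h'=R'_1\times\cdots\times R'_{k'}$
be products of rational functions of degree at least two, acting on
$\sph^k$ and $\sph^{k'}$. Suppose that $k\ge3$ and that each $R_i$ has a
critical point $c_i$ in its Julia set $J_i$. Then the gauge actions are
conjugate if and only if $k=k'$ and, after renumbering, $R_l$ and $R'_l$
are topologically conjugate on $\sph$ for every $l$.
\end{thm}

\begin{proof}
Sufficiency is Lemma \ref{lem:easy}. Conversely, let $\theta$ be given by
Lemma \ref{lem:gauge} and Theorem \ref{thm:return}. The dimension of $B$
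gives $k=k'$. By Lemma \ref{lem:component}, $\theta$ maps walls onto
walls, and we may assume that it preserves directions.

Fix $l$. For $i\ne l$ put
$M_i=\{a\in\prod_{j\ne l}J_j\mid a_i=c_i\}$, and let $M$ be the union of
these sets. For $a\in M$ let $\ell_a\subset B$ be the line on which
$x_j=a_j$ for all $j\ne l$. Since $R_j$ is exact on $J_j$, the sets
$R_j^{-p}(c_j)$ converge to $J_j$ in the Hausdorff metric. By Lemma
\ref{lem:coordinate}, all coordinates of $\theta$ except the $l$-th are
constant on $\ell_a$. The $l$-th coordinate is thus a continuous injection
$\varphi_a:\sph\to\sph$, hence a homeomorphism. It depends continuously on
$a$, and by the same lemma its restriction to $J_l$ is the same for all
$a\in M_i$.

Let $M_{i,p}$ consist of the $a\in M_i$ with $R_j^p(a_j)=c_j$ for all
$j\ne i,l$. For such $a$ we have $\ell_a\subset D_p$, and
$h^p(\ell_a)=\ell_{a(p)}$ for a point $a(p)\in M$ which depends only on
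$i$ and $p$. Here we use $k\ge3$. By Theorem \ref{thm:return},
\begin{equation}\label{eq:lift}
 (R'_l)^p\circ\varphi_a=\varphi_{a(p)}\circ R_l^p\qquad(a\in M_{i,p}).
\end{equation}
For $a,\tilde a\in M_{i,p}$ the homeomorphism
$\varphi_{\tilde a}\circ\varphi_a^{-1}$ is therefore a deck transformation
of $(R'_l)^p$, and so a M\"obius transformation. It fixes the infinite set
$\varphi_a(J_l)$ pointwise, so it is the identity. Since $M_{i,p}$
converges to $M_i$, the map $\varphi_a$ is the same for all $a\in M_i$.
The sets $M_i$ have a common point, so $\varphi_a$ is the same for all
$a\in M$. Now \eqref{eq:lift} with $p=1$ says that it is a conjugacy.
\end{proof}

\section{Reconstruction of endomorphisms of projective spaces}

We identify $\PP^k$ with the set of effective divisors $z_1+\cdots+z_k$ on
$\sph$, by sending a binary form of degree $k$ to its zeros. For
$z\in\sph$, the divisors containing $z$ form a hyperplane $H_z$. A
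continuous map $\psi$ of $\sph$ induces the map
$\Sym^k\psi:\sum z_i\mapsto\sum\psi(z_i)$ of $\PP^k$. If $R$ is a rational
function of degree $d$, then $\Sym^kR$ is a holomorphic endomorphism of
algebraic degree $d$. This construction is due to Ueda \cite{Ue}.

Throughout this section $k\ge4$, and $R$ satisfies the following
\emph{Assumption R}:
\begin{enumerate}
\item The Julia set of $R$ is $\sph$.
\item No critical point is mapped to a critical point by any $R^p$,
$p\ge1$.
\item $R$ has more than $d$ distinct critical points.
\end{enumerate}

\begin{exam}\label{ex:lattes}
Let $\mathcal E=\comp/\Z[i]$. Multiplication by $2+i$ induces a Latt\`es
map of degree $5$ on $\mathcal E/\{\pm1\}\cong\sph$. Its critical points
come from the points which are not $2$-torsion but are mapped to
$2$-torsion points. There are eight of them, and Assumption R holds.
More generally, in each degree $d\ge3$ condition (1) holds on a set of
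positive measure by a theorem of Rees \cite{Re}, while (2) and (3) fail
only on countably many proper subvarieties.
\end{exam}

Put $f=\Sym^kR$. Let $g$ be an arbitrary holomorphic endomorphism of
$\PP^m$ of algebraic degree $d'\ge2$, and suppose that the gauge actions
of $f$ and $g$ are conjugate. Let $B$ and $B'$ be the critical
hypersurfaces. By Lemma \ref{lem:gauge} and Theorem \ref{thm:return},
there is a homeomorphism $\theta:B\to B'$ with
\begin{equation}\label{eq:return}
 \theta(D_p)=D'_p,\qquad g^p\circ\theta=\theta\circ f^p\quad\text{on }D_p.
\end{equation}
Comparing dimensions gives $m=k$. By Lemma \ref{lem:component}, $\theta$
matches the irreducible components of $B$ and $B'$. The letters
$c,\tilde c,c_1,c_2$ will denote critical points of $R$. We have
$H_c\subset B$, since $f$ is not locally injective at any point of $H_c$.

\begin{lemma}\label{lem:linear}
Let $\Lambda\subset B$ be a linear subspace of dimension $n\ge1$. If
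$\theta(\Lambda)$ lies in an algebraic set of pure dimension $n$, then
$\theta(\Lambda)$ is a linear subspace. In particular
$G_c:=\theta(H_c)$ is a hyperplane.
\end{lemma}

\begin{proof}
The complement of a hypersurface in $\PP^k$ is smooth and affine, so its
homology vanishes in degrees above $k$ \cite{AF}. By duality
$H^j(\PP^k,B;\Z)=0$ for $j<k$. As $k\ge4$, the group $H^2(B;\Z)$ is
infinite cyclic, generated by the hyperplane class $\eta$. The same holds
for $B'$, and so $\theta^*\eta'=\pm\eta$. By Lemma \ref{lem:component},
$\theta(\Lambda)$ is an irreducible variety. Its fundamental class
generates its top homology, and hence equals $\pm\theta_*[\Lambda]$. Its
degree is therefore $|\langle\eta^n,[\Lambda]\rangle|=1$.
\end{proof}

\begin{lemma}\label{lem:trace}
For $p\ge1$, the hypersurfaces $B'$ and $g^{-p}(G_c)$ have no common
component, and
\[
 \theta\bigl(B\cap f^{-p}(H_c)\bigr)=B'\cap g^{-p}(G_c).
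\]
\end{lemma}

\begin{proof}
Take $\tilde c\ne c$. By condition (2), a general point of
$H_c\cap H_{\tilde c}$ has $d^{kp}$ preimages under $f^p$. Therefore
\begin{equation}\label{eq:general}
 H_c\cap H_{\tilde c}\not\subset f^p(B).
\end{equation}
Every component of $f^{-p}(H_c)$ is mapped onto $H_c$, so none lies in
$B$. By \eqref{eq:visible}, $B\cap f^{-p}(H_c)\subset D_p$. The same holds
for $\tilde c$.

Suppose that $g^p(\theta(Z))\subset G_c$ for a component $Z$ of $B$.
Applying \eqref{eq:return} on $Z\cap f^{-p}(H_{\tilde c})$ gives
$f^p(Z)\cap H_{\tilde c}\subset H_c\cap H_{\tilde c}$. The left side has
dimension at least $k-2$, so the two sides are equal, contrary to
\eqref{eq:general}. This proves the first claim. By \eqref{eq:visible} it
follows that $B'\cap g^{-p}(G_c)\subset D'_p$. The second claim now
follows from \eqref{eq:return}.
\end{proof}

The map $\theta$ is defined only on $B$. The next lemma produces
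hyperplanes outside $B'$.

\begin{lemma}\label{lem:family}
We have $d'=d$. The hyperplanes $G_c$ belong to a continuous family of
distinct hyperplanes $G_z$, $z\in\sph$, such that for every critical point
$c$,
\begin{equation}\label{eq:incidence}
 G_c\cap G_z=\theta(H_c\cap H_z)\qquad(z\in\sph).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda_{c,z}$ be the space of divisors of the form
$c+z+z_3+\cdots+z_k$. It is linear of dimension $k-2$, and it equals
$H_c\cap H_z$ if $z\ne c$. Fix distinct critical points $c_1,c_2$. If
$R^p(z)=c_1$ with $p\ge1$, then by Lemma \ref{lem:trace} the set
$\theta(\Lambda_{c,z})$ lies in $G_c\cap g^{-p}(G_{c_1})$, which has pure
dimension $k-2$. So it is linear by Lemma \ref{lem:linear}. Such $z$ are
dense by condition (1). Taking limits, $\theta(\Lambda_{c,z})$ is linear
of dimension $k-2$ for every $z$, and it depends continuously on $z$.

If $R(z)=c_1$, then $f$ maps $\Lambda_{c,z}\subset D_1$ onto
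$\Lambda_{c_1,R(c)}$, and the largest fibers of this map have $d^{k-2}$
points. By \eqref{eq:return}, the same holds for the restriction of $g$ to
the corresponding linear spaces. This restriction is given by forms of
degree $d'$ without common zeros, so $d'=d$.

The spaces $\Lambda_{c_1,z}$ and $\Lambda_{c_2,z}$ are distinct and meet
in dimension $k-3$, for every $z$. So their images span a hyperplane
$G_z$, which depends continuously on $z$. If $z$ is critical, both spaces
lie in $H_z$, and the notation agrees with that of Lemma \ref{lem:linear}.

We claim that $\theta(\Lambda_{c,z})\subset G_z$ for every $c$. We may
assume that $c\ne c_1,c_2$ and, by continuity, that $z$ is not critical.
Then the two spaces $\theta(\Lambda_{c,z})\cap\theta(\Lambda_{c_i,z})$ are
distinct hyperplanes of $\theta(\Lambda_{c,z})$. They span it, which
proves the claim.

Let $z\ne c$ and choose $\tilde c\ne c$. Then
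$\Lambda_{\tilde c,z}\not\subset H_c$, so $G_z\ne G_c$. Hence
$G_c\cap G_z=\theta(\Lambda_{c,z})$ by dimension. This proves
\eqref{eq:incidence}, which is trivial for $z=c$. Finally
\eqref{eq:incidence} shows that the $G_z$ are distinct.
\end{proof}

\begin{lemma}\label{lem:S}
There is a continuous finite-to-one map $S:\sph\to\sph$ with
$g(G_z)=G_{S(z)}$ for all $z$.
\end{lemma}

\begin{proof}
Choose a linear form $\ell_z$ defining $G_z$, and represent $g$ by forms
of degree $d$. We prove by induction on $p\ge0$ that
\begin{equation}\label{eq:split}
 g^{-p}(G_{c_1})=\bigcup_{z\in R^{-p}(c_1)}G_z .
\end{equation}
Assume this for $p$, and put $Z=R^{-(p+1)}(c_1)$. This set contains no
critical point. By Lemma \ref{lem:trace} and \eqref{eq:incidence},
\begin{equation}\label{eq:section}
 G_c\cap g^{-(p+1)}(G_{c_1})=\bigcup_{z\in Z}(G_c\cap G_z)
 \qquad\text{for every }c.
\end{equation}
Let $w\in R^{-p}(c_1)$. The zeros of $\ell_w\circ g$ on $G_c$ lie in the
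set \eqref{eq:section}. So there are $\lambda_c\ne0$ and integers
$n_c(z)\ge0$ with
\[
 \ell_w\circ g=\lambda_c\prod_{z\in Z}\ell_z^{\,n_c(z)}\qquad\text{on }G_c.
\]
By \eqref{eq:incidence}, the restrictions of the forms $\ell_z$, $z\in Z$,
to $G_c\cap G_{\tilde c}$ are nonzero and pairwise non-proportional. By
unique factorization, $\lambda_c$ and $n_c$ do not depend on $c$. The
difference of the two sides is then a form of degree $d$ vanishing on
every $G_c$. By condition (3) it is zero. Thus $g^{-1}(G_w)$ is a union of
hyperplanes $G_z$ with $z\in Z$. By \eqref{eq:section}, every $z\in Z$
occurs for some $w$. This proves \eqref{eq:split} for $p+1$.

We have shown that for a dense set of $z$ there is $w$ with
$g(G_z)\subset G_w$. By compactness this holds for all $z$. Since $g$ is a
finite map, $g(G_z)=G_w$, and each $w$ arises from finitely many $z$. The
map $S(z)=w$ has closed graph, so it is continuous.
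\end{proof}

So far the family $(G_z)$ is only continuous. We now show that it is a
rational normal curve in the dual space. The planar step is Buchanan's
theorem that a closed oval in the complex projective plane is a conic
\cite{Bu}. We include its proof, which is short in our situation.

\begin{lemma}\label{lem:normal}
After a projective change of coordinates for $g$, there is a homeomorphism
$\psi$ of $\sph$ with $G_z=H_{\psi(z)}$ for all $z$.
\end{lemma}

\begin{proof}
Call a divisor \emph{good} if its points are distinct and one of them is
critical. For a good divisor $E$ of degree $k-1$ put
$u_E(z)=\theta(E+z)$. By \eqref{eq:incidence}, $u_E$ is a homeomorphism of
$\sph$ onto the projective line $\bigcap_{a\in E}G_a$, and
$u_E(z)\in G_z$.

We claim that $u_{E'}\circ u_E^{-1}$ is projective for any two such
divisors. We can pass from $E$ to $E'$ by changing one point at a time,
keeping a critical point at each step. So we may assume that $E=E_0+a$ and
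$E'=E_0+a'$ with $E_0$ good. By \eqref{eq:incidence}, the map
$z+w\mapsto[z,w]:=\theta(E_0+z+w)$ is a homeomorphism of $\PP^2$ onto a
projective plane $\Pi$. The set $L_z=\{[z,w]\mid w\in\sph\}$ is a line in
$\Pi$: it is $\Pi\cap G_z$ if $z\notin E_0$, and the other cases follow by
continuity.

Regard $\Omega=\{L_z\mid z\in\sph\}$ as a subset of the dual plane. The
lines of that plane are the $[z,w]$, and $[z,w]$ meets $\Omega$ exactly in
$\{L_z,L_w\}$. Choose affine coordinates in which $[\infty,\infty]$ is the
line at infinity and the other lines through $L_\infty$ are vertical. Then
$\Omega\setminus\{L_\infty\}$ is the graph of a continuous function
$\phi:\comp\to\comp$. As $w\to z\ne\infty$, the secant $[z,w]$ converges
to the non-vertical line $[z,z]$. So $\phi$ is holomorphic. Its graph
meets every line in at most two points, so $\phi$ is a polynomial of
degree two, and $\Omega$ is a conic. Now $u_E(z)=[a,z]$ and
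$u_{E'}(z)=[a',z]$ are the projections of this conic from two of its
points. They differ by a projective transformation, as claimed.

Hence there is a homeomorphism $\psi$ of $\sph$ such that every $u_E(z)$
is represented by a vector $v_E(t)\in\comp^{k+1}$ of degree one in
$t=\psi(z)$. Fix $z_0$ with $\psi(z_0)\ne\infty$. The closure of the set
of points $u_E(z_0)$ contains $\theta(\Lambda_{c_1,z_0})$ and
$\theta(\Lambda_{c_2,z_0})$, so these points span $G_{z_0}$. Choose
$E_1,\dots,E_k$ for which they are independent, and write
\[
 \det\bigl(v,v_{E_1}(t),\dots,v_{E_k}(t)\bigr)=\sum_{j=0}^ka_j(v)t^j
 \qquad(v\in\comp^{k+1}).
\]
For all but finitely many $t=\psi(z)$, this linear form in $v$ defines
$G_z$. A common zero $v\ne0$ of $a_0,\dots,a_k$ would give a point lying
on every $G_z$. This is impossible by \eqref{eq:incidence}, since a
divisor contains only finitely many points. So $a_0,\dots,a_k$ are
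coordinates. In these coordinates $G_z$ is the set of polynomials
vanishing at $\psi(z)$, first for all but finitely many $z$, and then for
all $z$ by continuity.
\end{proof}

\begin{thm}\label{thm:super}
Let $R$ satisfy Assumption R, let $k\ge4$, and put $f=\Sym^kR$. For any
holomorphic endomorphism $g$ of a projective space $\PP^m$, of algebraic
degree at least two, the following are equivalent:
\begin{enumerate}
\item The gauge actions on $\OO_f$ and $\OO_g$ are conjugate.
\item $m=k$, and $g$ is conjugate by a projective transformation to
$\Sym^k\tilde R$, for a rational function $\tilde R$ topologically
conjugate to $R$.
\item $f$ and $g$ are topologically conjugate.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Lemma \ref{lem:easy}.
Assume (1), take the coordinates of Lemma \ref{lem:normal}, and put
$\Psi=\Sym^k\psi$. For distinct $z_1,\dots,z_k$, the only point of
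$\bigcap_iG_{z_i}$ is $\Psi(\sum z_i)$. By \eqref{eq:incidence} and
continuity, $\theta=\Psi$ on each $H_c$. By Lemma \ref{lem:S},
$g(\Psi(\sum z_i))=\Psi(\sum S(z_i))$ whenever the $S(z_i)$ are distinct.
Such divisors are dense, so $\Psi^{-1}\circ g\circ\Psi=\Sym^kS$.

Choose $z\in R^{-1}(c)$. For any $u$, the divisor $x=c+z+(k-2)u$ lies in
$H_c\cap f^{-1}(H_c)\subset D_1$. So \eqref{eq:return} gives
\[
 S(c)+S(z)+(k-2)S(u)=R(c)+c+(k-2)R(u).
\]
Thus $R(u)=S(u)$ unless $R(u)\in\{S(c),S(z)\}$. By continuity $S=R$, and
$g=\Sym^k\tilde R$ with $\tilde R=\psi\circ R\circ\psi^{-1}$. The map
$\tilde R$ is holomorphic, since it is the restriction of $g$ to the
smooth curve of divisors $kt$, $t\in\sph$.
\end{proof}

\begin{cor}\label{cor:linear}
Suppose in addition that $R$ is postcritically finite and is not a
flexible Latt\`es map. Then the gauge actions on $\OO_f$ and $\OO_g$ are
conjugate if and only if $g$ is conjugate to $f$ by a holomorphic or
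antiholomorphic automorphism of $\PP^k$.
\end{cor}

\begin{proof}
By Thurston's rigidity theorem (\cite{DH}, see also \cite{Mc}), a rational
function which is conjugate to such an $R$ by an orientation preserving
homeomorphism is M\"obius conjugate to $R$. Apply this to $\tilde R$ or to
its complex conjugate, according to the orientation of $\psi$. The
converse is Lemma \ref{lem:easy}.
\end{proof}

The corollary applies to the Latt\`es map of Example \ref{ex:lattes},
because flexible Latt\`es maps have square degree.

\section{Dimension groups}

The constant function $N^{-1/2}\in X$ gives an isometry $s\in\OO_h$. The
map $T\mapsto sTs^*$ induces an endomorphism $\beta$ of
${\rm K}_*(\F_h)$. Following \cite[Section 6]{KW}, the \emph{dimension
group} of $h$ is $({\rm K}_0(\F_h),{\rm K}_0(\F_h)_+,\beta)$. We show that
it does not capture the information recovered above.

\begin{prop}\label{prop:K}
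If ${\rm K}_*(C_0(K\setminus B))=0$, then $at^n\mapsto\beta^n(a)$ is an
isomorphism from ${\rm K}_*(A)[t]$ onto ${\rm K}_*(\F_h)$. This applies to
the tent map, and to every product having the tent map as a factor.
\end{prop}

\begin{proof}
By \eqref{eq:intersection}, the surjection
$\F^{(n)}\to\F^{(n+1)}/\K_{n+1}$ has a kernel which is Morita equivalent
to $C_0(K\setminus B)$. So it induces an isomorphism in K-theory. The
six-term exact sequence of the ideal $\K_{n+1}$ therefore splits, and
\[
 {\rm K}_*(\F^{(n+1)})={\rm K}_*(\F^{(n)})\oplus{\rm K}_*(\K_{n+1}).
\]
The map $a\mapsto s^nas^{*n}$ identifies $A$ with a full corner of $\K_n$.
The first claim follows by continuity of K-theory. If there is a tent map
factor, then $C_0(K\setminus B)$ has the contractible algebra
$C_0([0,1]\setminus\{1/2\})$ as a tensor factor.
\end{proof}

For the tent map itself this recovers the group $\Z[t]$ and the unilateral
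shift found in \cite{KW}.

\begin{thm}
There are two self-similar maps of $[0,1]^3$ whose gauge actions are not
conjugate, although there is an isomorphism of their cores which induces
an isomorphism of their dimension groups. Both cores have trivial
${\rm K}_1$-group.
\end{thm}

\begin{proof}
Let $T$ be the tent map. Let $Z$ be the map of $[0,1]$ given by $3x$,
$2-3x$ and $3x-2$ on the three thirds, and let $\sigma(x)=1-x$. Put
\[
 h=Z\times T\times T,\qquad h'=(\sigma\circ Z)\times T\times T.
\]
The twelve inverse branches of each map form a self-similar map of the
cube. The map $Z$ fixes the endpoints of $[0,1]$ and $\sigma\circ Z$
exchanges them, so the two factors of degree three are not conjugate. By
Theorem \ref{thm:product}, the gauge actions are not conjugate.

Since $\sigma$ commutes with $Z$, the maps
$\psi_q=\sigma^q\times{\rm id}\times{\rm id}$ form a sequential conjugacy.
The isomorphism of the cores in Lemma \ref{lem:easy} sends $s^ns^{*n}$,
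which is the rank one projection given by the constant unit vector of
$X^{\otimes n}$, to the corresponding projection for $h'$. By Proposition
\ref{prop:K}, the ${\rm K}_1$-groups vanish and the classes
$[s^ns^{*n}]=\beta^n[1]$ form a basis of ${\rm K}_0$. So the induced order
isomorphism intertwines $\beta$ and $\beta'$.
\end{proof}

\end{document}
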